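\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\ASG}{\widetilde{\mathfrak{S}}}
\newcommand{\slchap}{\widehat{sl}}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title{\bf An elementary proof of Leclerc's relations\\
for canonical bases and decomposition numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Leclerc expressed each coefficient of the canonical basis of the Fock space
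of $U_q(\slchap_n)$ through a basis vector with $n$-regular label.
We give a short proof of this relation, in which the two sides appear as
coefficients of a single polynomial in two opposite Weyl chambers.
The proof uses neither Kazhdan--Lusztig polynomials nor the duality theorem
for the Fock space.
We also derive Leclerc's companion relation, between decomposition numbers of
quantized Schur algebras, from general facts on quantum $gl_r$ and one
comparison of highest weights.
\end{abstract}


\section{Introduction}
\label{SECT1}

The decomposition matrix of a Hecke algebra of type $A$ is part of that of the
corresponding $v$-Schur algebra. Prompted by a theorem of Erdmann \cite{Erd}
on symmetric groups, Leclerc \cite{Le} proved a converse in characteristic $0$
(Theorem~\ref{TH1} below), together with a $q$-analogue (Theorem~\ref{TH2})
for the coefficients $d_{\lambda,\mu}(q)$ of the canonical basis of the Fock
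space $\F$ defined in \cite{LT}. The second relation is the stronger one,
since at $q=1$ the coefficients become the decomposition numbers \cite{VV}.

Leclerc's proof of Theorem~\ref{TH2}, the only one known to us, combines three
substantial results. These are the expression of the $d_{\lambda,\mu}(q)$ as
parabolic affine Kazhdan--Lusztig polynomials \cite{VV}, the duality between
the two canonical bases of $\F$ (\cite{LT2}, Theorem~7.14), and Soergel's
theorem on inverse parabolic polynomials (\cite{So}, Theorem~5.1), which
rests in turn on Lusztig's theory of the periodic Hecke module \cite{Lu1}.
One must also pass between levels $n$ and $-n$, and between singular weights
and alcoves.

Our main purpose is to give a proof which needs none of this
(Section~\ref{SECT4}). We consider the Laurent polynomials in $r$ variables
whose coefficients obey the straightening relations of $q$-wedges.
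At $q=0$ these relations just say that the coefficients are alternating for a
certain action of $\SG_r$ on $\Z^r$. This remark yields both the degree bound
implicit in Theorem~\ref{TH2} and Leclerc's map $\mu\mapsto\widehat\mu$.
About $\F$ we assume only the definitions and the basic properties of the bar
involution. Regular and singular weights are treated together.

Several ingredients come from earlier work. The relations are those of
Kashiwara, Miwa and Stern \cite{KMS}, in the four-term form found for instance
in \cite{LRS}. The triangular reduction is that of Lascoux, Leclerc and Thibon
\cite{LLT}. Goodman and Wenzl \cite{GW} apply it to partitions with at most
$r$ rows, adding columns to a weight of Steinberg type; we borrow their
monomials and their word ``interior''. The idea of recovering a canonical
basis by restricting an alternating, finitely supported object to the dominant
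chamber belongs to the theory of the periodic module (see \cite{Lu1},
\cite{So}, Sections 4 and 5, and also \cite{RW}). What we add is the
description of these objects by linear relations, the use of the relations at
$q=0$, and the direct reading of the conjugate partitions in the opposite
chamber.

Theorem~\ref{TH1} follows from Theorem~\ref{TH2} and \cite{VV}, but Leclerc's
application (Section~\ref{SECT5}) requires an independent proof, which we give
in Section~\ref{SECT3}. Here the gain is more modest. We keep Leclerc's
outline, including the general formula of Donkin and Du--Parshall--Scott for
tilting multiplicities. The step which produces $\widehat\mu$ is in \cite{Le}
a quotation of Andersen's result \cite{An1}, Proposition~5.8, extended to all
$n$. We prove it instead, by one adjunction.


\section{Statement of results}
\label{SECT2}

Fix $n,r\ge 2$. Congruences between integers are modulo $n$.
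Let $\epsilon_1,\ldots,\epsilon_r$ be the standard basis of $\Z^r$, let $w_0$
be the permutation reversing the coordinates, and put
\[
\rho=(r-1,\ldots,1,0),\qquad \sigma=(n-1)\rho,\qquad \ell=r(r-1)/2 .
\]
We call $\alpha\in\Z^r$ \emph{dominant}, \emph{restricted} or \emph{interior}
if all the differences $\alpha_j-\alpha_{j+1}$ $(1\le j<r)$ lie in
$[0,\infty)$, $[0,n)$ or $[n,\infty)$ respectively. The partitions with at
most $r$ parts form a set $\Pi$ of dominant weights.

Every $\alpha\in\Z^r$ can be written $\alpha^{(0)}+n\alpha^{(1)}$ with
$\alpha^{(0)}$ restricted. The only freedom is to move a multiple of
$(n,\ldots,n)$ from one summand to the other, and this will affect nothing.
The weight $\alpha$ is dominant if and only if $\alpha^{(1)}$ is dominant, and
interior if and only if $\alpha^{(1)}$ is strictly decreasing.
For $\mu$ dominant set
\[
\widehat\mu=2\sigma+w_0\mu^{(0)}+n\mu^{(1)},\qquad
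\widetilde\mu=\mu+\sigma+w_0\sigma .
\]
All coordinates of $\sigma+w_0\sigma$ are equal to $(n-1)(r-1)$.
The weight $\kappa=\sigma+w_0\mu^{(0)}$ is restricted, and with
$\gamma=\rho+\mu^{(1)}$ we have
\begin{equation}\label{HAT}
\widehat\mu+\rho=\kappa+n\gamma,\qquad
w_0(\widetilde\mu+\rho)=\kappa+n\,w_0\gamma .
\end{equation}
So $\widehat\mu+\rho$ is interior, and it determines $\mu$. If $\mu\in\Pi$
then $\widehat\mu\in\sigma+\Pi$; in particular $\widehat\mu$ is an $n$-regular
partition.

Let $v$ be an element of a field of characteristic $0$ such that $v^2$ has
order $n$. For partitions $\lambda,\mu$ of $m$, write
$d_{\lambda,\mu}=[W(\lambda'):L(\mu')]$ for the multiplicity of a simple
module in a Weyl module of the $v$-Schur algebra $\mathcal{S}_m(v)$, the prime
denoting conjugation.

\begin{theorem}[Leclerc]\label{TH1}
If $\lambda,\mu\in\Pi$ have the same size, then
$d_{\lambda',\mu'}=d_{\widetilde\lambda,\widehat\mu}$.
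\end{theorem}

The affine symmetric group $\ASG_r$ is generated by the reflections in the
hyperplanes $\alpha_j-\alpha_k\in n\Z$. Let $\ell_\mu$ be the length of the
longest element in the stabilizer of the point of $\ASG_r(\mu+\rho)$ which
lies in the closed fundamental alcove. It equals the number of reflections in
this stabilizer, hence the number of hyperplanes through $\mu+\rho$. Thus
\begin{equation}\label{DEFp}
\ell-\ell_\mu=p(\mu+\rho),\qquad\mbox{where}\quad
p(\alpha)=\#\{\,j<k \mid \alpha_j\not\equiv\alpha_k\,\}.
\end{equation}

\begin{theorem}[Leclerc]\label{TH2}
If $\lambda,\mu\in\Pi$ have the same size, then
\[
d_{\lambda',\mu'}(q)=q^{\ell-\ell_\mu}\,
d_{\widetilde\lambda,\widehat\mu}(q^{-1}).
\]
\end{theorem}

We shall attach to $\mu$ a polynomial $P=\sum_\alpha P(\alpha)\,t^\alpha$ in
$t_1,\ldots,t_r$, with coefficients in $\Z[q]$, such that
\begin{align}
P(\nu+\rho)&=d_{\nu,\widehat\mu}(q) &&(\nu\in\Pi),\label{P1}\\
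P(w_0(\widetilde\lambda+\rho))&=(-1)^\ell\,d_{\lambda',\mu'}(q)
   &&(\lambda\in\Pi),\label{P2}\\
P(w_0\alpha)&=(-1)^\ell q^{p(\alpha)}\,\overline{P(\alpha)}
   &&(\alpha\in\Z^r),\label{P3}
\end{align}
where the bar replaces $q$ by $q^{-1}$.

\begin{example}
As in \cite{Le}, take $n=r=3$ and $\mu=(6,2,1)$, so that
$\widehat\mu=(12,6,3)$. Then
\[
P=\Bigl(\sum_{w\in\SG_3}\sgn(w)\,t^{w(12,6,3)}\Bigr)
  \Bigl(\sum_{w\in\SG_3}q^{\mathrm{inv}(w)}\,t^{w(2,1,0)}\Bigr),
\]
where $\mathrm{inv}$ counts inversions.
For $\lambda=(6,2,1)$, $(7,1,1)$, $(6,3)$, $(8,1)$, the exponents
$\widetilde\lambda+\rho$ are $(12,7,5)$, $(13,6,5)$, $(12,8,4)$, $(14,6,4)$.
Their coefficients are $q^3,q^2,q^2,q$, and those of the reversed exponents
are $-1,-q,-q,-q^2$.
\end{example}


\section{Proof of Theorem~\ref{TH1}}
\label{SECT3}

Let $\C$ be the category of finite-dimensional modules of type $1$ over
Lusztig's algebra $U_v(gl_r)$. For $\nu$ dominant, $L(\nu)$, $W(\nu)$,
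$\nabla(\nu)$ and $T(\nu)$ are the simple, Weyl, dual Weyl and indecomposable
tilting modules of highest weight $\nu$. The character of $W(\nu)$ and of
$\nabla(\nu)$ is the Schur function $s_\nu(t_1,\ldots,t_r)$, and the dual of
$L(\nu)$ is $L(-w_0\nu)$. Weights are ordered by dominance.
We use the following standard facts, valid for all $n$.
\begin{itemize}
\item[(a)] $\Ext^1(L(\lambda),L(\nu))=0$ unless
$\lambda+\rho\in\ASG_r(\nu+\rho)$ (the linkage principle, \cite{AP,An2}).
\item[(b)] $\ch L(\nu)=s_{\nu^{(1)}}(t_1^n,\ldots,t_r^n)\,\ch L(\nu^{(0)})$,
so that $L(\nu)\cong L(n\nu^{(1)})\otimes L(\nu^{(0)})$
(the tensor product theorem, \cite{Lu2}, \cite{Do}, Section~3.2).
\item[(c)] A module $X$ has a Weyl filtration if and only if
$\Ext^1(X,\nabla(\lambda))=0$ for all $\lambda$, and then
$(X:W(\lambda))=\dim\Hom(X,\nabla(\lambda))$. The dual statement holds for
filtrations by dual Weyl modules \cite{AP,Do}.
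\item[(d)] If $\lambda,\nu\in\Pi$ have the same size, then in $\C$ we have
$[W(\lambda):L(\nu)]=d_{\lambda',\nu'}$ and
$(T(\nu):W(\lambda))=d_{\lambda,\nu}$
(\cite{Do}, Sections 4.1 and 4.2, \cite{DPS}, Proposition~8.2).
\end{itemize}

We recall why \emph{the modules $L(\sigma+n\eta)$, $\eta$ dominant, are
projective and injective in $\C$}. Their highest weights are the dominant
$\nu$ with $\nu+\rho\in n\Z^r$, so they form a union of linkage classes.
No such weight is smaller than $\sigma$, hence $L(\sigma)=W(\sigma)$.
By (b) and Weyl's formula, each $L(\sigma+n\eta)$ then has character
$s_{\sigma+n\eta}$, so it is both a Weyl module and a dual Weyl module.
By (a) and (c) it has no extension with any simple module.

Tensoring the Steinberg module with a simple module is the classical way to
produce projective modules (see \cite{Ja}, II.11). It gives Andersen's result
as follows.

\begin{proposition}\label{PROJ}
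For $\mu$ dominant, $T(\widehat\mu)$ is the projective cover of
$L(\widetilde\mu)$ in $\C$.
\end{proposition}

\begin{proof}
The module $Y_\mu=L(\sigma)\otimes L(\widehat\mu-\sigma)$ is projective and
injective, and its highest weight is $\widehat\mu$. The projective cover
$Q_\nu$ of $L(\widetilde\nu)$ occurs in it with multiplicity
$\dim\Hom(Y_\mu,L(\widetilde\nu))$. By (b) and adjunction,
\[
\Hom(Y_\mu,L(\widetilde\nu))\cong
\Hom\bigl(L(\sigma-nw_0\nu^{(1)}),\;
L(\nu^{(0)}+\sigma+w_0\sigma)\otimes L(w_0\sigma-w_0\widehat\mu)\bigr).
\]
On the right the source is simple and projective, so the dimension is its
composition multiplicity in the target. The highest weight of the target minus
that of the source is $w_0(\widehat\nu-\widehat\mu)$. Hence the dimension is
$1$ if $\nu=\mu$, and $0$ unless $\widehat\nu\le\widehat\mu$.

Thus $Y_\mu$ is the direct sum of $Q_\mu$ and of modules $Q_\nu$ with
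$\widehat\nu<\widehat\mu$. Such a $Q_\nu$ is a summand of $Y_\nu$, so it does
not have the weight $\widehat\mu$. The highest weight of $Q_\mu$ is therefore
$\widehat\mu$. Being projective and injective, $Q_\mu$ is tilting by (c), and
so $Q_\mu=T(\widehat\mu)$.
\end{proof}

Tensoring with a power of the determinant and using (c) and (d), we obtain
\[
d_{\lambda',\mu'}=[\nabla(\widetilde\lambda):L(\widetilde\mu)]
=\dim\Hom(T(\widehat\mu),\nabla(\widetilde\lambda))
=(T(\widehat\mu):W(\widetilde\lambda))=d_{\widetilde\lambda,\widehat\mu},
\]
which is Theorem~\ref{TH1}.


\section{Proof of Theorem~\ref{TH2}}
\label{SECT4}

This section is independent of the previous one. We begin by listing what we
need from \cite{KMS,LLT,LT,LT2}.
The Fock space $\F$ has a $\Q(q)$-basis $\ket\lambda$ indexed by all
partitions. The node in row $j$ and column $k$ has residue $k-j$ modulo $n$,
and
\[
f_i\ket\lambda=\sum_\nu q^{N^{+}}\ket\nu,\qquad
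e_i\ket\nu=\sum_\lambda q^{-N^{-}}\ket\lambda .
\]
In both sums $\nu/\lambda$ is a node of residue $i$. The integer $N^+$ (resp.\
$N^-$) is the number of addable minus the number of removable $i$-nodes of
$\lambda$ in the rows above (resp.\ the columns to the left of) this node.

One identifies $\ket\lambda$ with the $q$-wedge
$u_{i_1}\wedge u_{i_2}\wedge\cdots$, where $i_k=\lambda_k-k+1$.
Wedges are reduced to strictly decreasing ones by rules of the following form.
If $a\equiv b$ then $u_a\wedge u_b=-u_b\wedge u_a$. If $a<b$ and
$a\not\equiv b$ then
\begin{equation}\label{STR}
u_a\wedge u_b=-q^{-1}u_b\wedge u_a+\sum c_{a',b'}(q)\,u_{b'}\wedge u_{a'},
\end{equation}
where $a<a'<b'<b$ and $\{a',b'\}\equiv\{a,b\}$.
The bar involution of $\F$ is semi-linear and has the following properties.
\begin{itemize}
\item[(B1)] Up to a scalar, $\overline{\ket\lambda}$ is obtained by reversing
the first $k$ factors of the wedge, for $k$ large.
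\item[(B2)] $\overline{\ket\lambda}-\ket\lambda$ is a combination of
partitions strictly dominated by $\lambda$ and with the same $n$-core.
\item[(B3)] The involution commutes with the $f_i$ and the
$e_i$.\footnote{In \cite{LT}, Theorem~3.2, this is stated for the $f_i$ and
the Heisenberg operators $B_{-k}$, which together generate $\F$ from the
vacuum. The case of $e_i$ follows, since $e_i$ kills the vacuum and commutes
with $B_{-k}$, and $[e_i,f_j]$ acts on weight vectors by bar-invariant
scalars.}
\end{itemize}
The canonical basis vector $G(\mu)=\sum_\lambda d_{\lambda,\mu}(q)\ket\lambda$
is the bar-invariant vector with
$d_{\lambda,\mu}(q)\in\delta_{\lambda,\mu}+q\Z[q]$. By (B2) it is unique, and
involves only partitions with the size and the $n$-core of $\mu$.
The partitions outside $\Pi$ span a subspace stable under the $f_i$ and the
bar involution. Let $\F_r$ be the quotient. For $\mu\in\Pi$, again by (B2),
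the image of $G(\mu)$ in $\F_r$ is characterized by the same two conditions.

\bigskip
Let $R=\Z[q^{\pm1}][t_1^{\pm1},\ldots,t_r^{\pm1}]$, and write its elements as
$x=\sum_\alpha x(\alpha)\,t^\alpha$. Given two adjacent positions $j,j+1$ and
values for the other coordinates, abbreviate
$x(\ldots,a,b,\ldots)$ to $x(a,b)$, and put
\[
x_0(a,b)=x(a,b),\qquad
x_d(a,b)=x(a+d,b)+q\,x(a,b+d)\quad(0<d<n).
\]
Let $M$ be the set of $x\in R$ which satisfy, for all such choices,
\begin{equation}\label{REL}
x_d(a,b)=-x_d(b,a)\qquad(a\equiv b,\ \ 0\le d<n).
\end{equation}
Let $M^+$ consist of the elements of $M$ with no negative power of any $t_j$.
It contains
\[
S=\sum_{w\in\SG_r}\sgn(w)\,t^{nw\rho}.
\]
The next lemma is the key point.

\begin{lemma}\label{KEY}
Let $x\in M$, and suppose that $x(\alpha)\in\Z[q]$ for all interior $\alpha$.
Then $x(\alpha)\in\Z[q]$ for all $\alpha$. Moreover, for $\kappa$ restricted,
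$\gamma\in\Z^r$ and $w\in\SG_r$,
\begin{equation}\label{ALT}
x(\kappa+nw\gamma)=\sgn(w)\,x(\kappa+n\gamma)\qquad\mbox{at } q=0 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that all coefficients lie in $\Z[q]$. In (\ref{REL}) take
$d=\kappa_j-\kappa_{j+1}$, $a=\kappa_{j+1}+n\gamma_j$,
$b=\kappa_{j+1}+n\gamma_{j+1}$ and $q=0$. This is (\ref{ALT}) for the
transposition $(j,j+1)$, and (\ref{ALT}) follows for all $w$.
Consequently, at $q=0$ every coefficient is zero or, up to sign, an interior
coefficient.

In general, let $k\ge0$ be minimal such that $q^kx$ has all its coefficients
in $\Z[q]$. If $k>0$, the interior coefficients of $q^kx$ vanish at $q=0$.
Then so do all the others, contradicting the minimality of $k$.
\end{proof}

Let $h_i(a)$ be $1$ if $a\equiv i$, $-1$ if $a\equiv i+1$, and $0$ otherwise.
Define linear operators $F_i$ and a semi-linear involution $*$ on $R$ by
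\[
F_i\,t^\alpha=\sum_{j\,:\,\alpha_j\equiv i}
q^{\sum_{k<j}h_i(\alpha_k)}\;t^{\alpha+\epsilon_j},\qquad
(t^\alpha)^*=(-1)^\ell q^{p(\alpha)}\,t^{w_0\alpha}.
\]
The first formula is the usual action of the lowering operators on a tensor
power of the vector representation. Note that $S^*=S$.

\begin{lemma}\label{OPS}
The $F_i$ commute with $*$, and preserve $M$ and $M^+$.
\end{lemma}

\begin{proof}
If $\alpha_j\equiv i$ then
$p(\alpha+\epsilon_j)-p(\alpha)=\sum_{k\ne j}h_i(\alpha_k)$. Hence
$(F_it^\alpha)^*$ and $F_i((t^\alpha)^*)$ are both equal to
\[
(-1)^\ell q^{p(\alpha)}\sum_{j\,:\,\alpha_j\equiv i}
q^{\sum_{k>j}h_i(\alpha_k)}\;t^{w_0(\alpha+\epsilon_j)} .
\]

Let $x\in M$ and $y=F_ix$, and consider a relation (\ref{REL}) in positions
$j,j+1$. The sum $h_i(\alpha_j)+h_i(\alpha_{j+1})$ is the same for all its
terms, so the part of $F_i$ which raises any other coordinate preserves it.
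We may therefore assume $r=2$. For $a\equiv b$, substitution gives
\[
y_d(a,b)=
\begin{cases}
q^{-1}x_1(a-1,b-1) & \mbox{if } a\equiv i+1,\ d=0,\\
x_{d+1}(a-1,b-1) & \mbox{if } a\equiv i+1,\ 0<d<n-1,\\
q\,x(a-1+n,b-1)+q\,x(a-1,b-1+n) & \mbox{if } a\equiv i+1,\ d=n-1,\\
(1+q^2)\,x(a,b) & \mbox{if } a+d\equiv i+1,\ d=1,\\
x_{d-1}(a,b) & \mbox{if } a+d\equiv i+1,\ d>1,
\end{cases}
\]
and $y_d(a,b)=0$ in all other cases. Each of these expressions is
antisymmetric in $a,b$.
\end{proof}

Put $F_i^{(k)}=F_i^k/[k]!$, where $[k]!$ is the bar-invariant $q$-factorial.
Then
\[
F_i^{(k)}t^\alpha=\sum_J q^{N_J}\,t^{\alpha+\sum_{j\in J}\epsilon_j},
\qquad N_J=\sum_{j\in J}\ \sum_{s<j,\ s\notin J}h_i(\alpha_s),
\]
where $J$ runs over the $k$-subsets of $\{j\mid\alpha_j\equiv i\}$.
Indeed, each pair in $J$ contributes $q$ or $q^{-1}$ according to the order in
which its coordinates are raised, and the sum over all orders is $[k]!$.
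So $F_i^{(k)}$ acts on $R$, and Lemma~\ref{OPS} applies to it.
For $\nu\in\Pi$ with $s$ columns, define
\[
A_\nu=F_{s-1}^{(\nu'_s)}\cdots F_1^{(\nu'_2)}F_0^{(\nu'_1)}\,S .
\]
Then $A_\nu\in M^+$ and $A_\nu^*=A_\nu$.

\begin{proposition}\label{BASIS}
The $A_\nu$ form a $\Z[q^{\pm1}]$-basis of $M^+$. For each $\nu\in\Pi$ there
exists $P\in M^+$ such that $P^*=P$ and
$P(\alpha)\in\delta_{\alpha,n\rho+\nu}+q\Z[q]$ for all interior $\alpha$.
\end{proposition}

\begin{proof}
Order the monomials lexicographically. If $x$ has leading term $t^\alpha$ and
$\alpha_1\equiv\cdots\equiv\alpha_k\equiv i$, then $F_i^{(k)}x$ has leading
term $t^{\alpha+\epsilon_1+\cdots+\epsilon_k}$. So $A_\nu$, which is
homogeneous in the $t_j$, has leading term $t^{n\rho+\nu}$.
The $n\rho+\nu$ are precisely the interior weights with non-negative
coordinates, and there are finitely many in each degree.
Given $x\in M^+$, we can thus subtract a unique combination of the $A_\nu$ so
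that the remainder $y$ has all its interior coefficients zero.
Lemma~\ref{KEY} applies to $q^{-k}y$ for every $k$, whence $y=0$.

Every element of $\Z[q^{\pm1}]$ is bar-invariant modulo $q\Z[q]$.
To get $P$, start from $A_\nu$ and go through the smaller $\eta\in\Pi$ of the
same size in decreasing order. At each step subtract the bar-invariant
multiple of $A_\eta$ which brings the coefficient of $t^{n\rho+\eta}$ into
$q\Z[q]$.
\end{proof}

We now return to the Fock space, and first exhibit some bar-invariant vectors.

\begin{lemma}\label{STEIN}
If $\lambda\in\Pi$ and $\lambda+\rho\in n\Z^r$, then $\ket{\lambda'}$ is
bar-invariant.
\end{lemma}

\begin{proof}
The set $I=\{i_1>i_2>\cdots\}$ of indices of the wedge $\ket{\lambda'}$ is the
complement in $\Z$ of $\{k-\lambda_k\mid k\ge1\}$. So $I$ consists of integers
$\le r$, and contains all those which are not congruent to $r$.

Straighten $u_{i_k}\wedge\cdots\wedge u_{i_1}$ by moving $u_{i_{k-1}}$ to the
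front, then $u_{i_{k-2}}$, and so on. When $u_b$ crosses $u_a$ $(a<b)$, the
factors to the left of this pair are the $u_c$ with $c\in I$ and $a<c<b$.
Suppose that $a\not\equiv b$, and let $C$ be one of the two classes $a+n\Z$,
$b+n\Z$ which does not contain $r$. Together with the factors on its left, a
term $u_{b'}\wedge u_{a'}$ of (\ref{STR}) forms a wedge whose indices all lie
in the open interval $(a,b)$, and which has more than $|C\cap(a,b)|$ indices
in $C$. Straightening preserves these two properties, and no strictly
decreasing wedge has both. So this wedge is zero.

Thus each crossing only multiplies by a scalar. By (B1),
$\overline{\ket{\lambda'}}$ is a multiple of $\ket{\lambda'}$, and by (B2)
they are equal.
\end{proof}

Define linear maps $\Phi:M^+\to\F_r$ and $\Psi:M\to\F$ by
\[
\Phi(x)=\sum_{\lambda\in\Pi}x(\lambda+\rho)\,\ket\lambda,\qquad
\Psi(x)=\sum_{\lambda\in\Pi}x(-\lambda-\rho)\,\ket{\lambda'}.
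\]

\begin{proposition}\label{BAR}
Both $\Phi$ and $\Psi$ send $*$-invariant elements to bar-invariant vectors.
\end{proposition}

\begin{proof}
We first check that
\begin{equation}\label{INTER}
\Phi F_i=f_{i+1-r}\,\Phi,\qquad \Psi F_i=e_{i+r}\,\Psi .
\end{equation}
By (\ref{REL}), $x(\alpha)=0$ whenever two adjacent coordinates of $\alpha$
are equal. Hence, for $x\in M^+$, the only terms of $F_i$ which contribute to
$\Phi(F_ix)$ go from $\alpha=\lambda+\rho$ to $\nu+\rho$, with $\lambda$ and
$\nu=\lambda+\epsilon_j$ both in $\Pi$.
Row $k$ of $\lambda$ ends with residue $\alpha_k-r$, and the position after it
has residue $\alpha_k+1-r$. So the new node has residue $i+1-r$, and
$\sum_{k<j}h_i(\alpha_k)$ counts the next positions minus the last nodes of
this residue in the rows above it. The last node of row $k$ fails to be
removable exactly when the next position of row $k+1$ fails to be addable,
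namely when $\lambda_k=\lambda_{k+1}$, and then the two have the same residue.
As $\lambda_{j-1}>\lambda_j$ if $j>1$, these terms cancel in pairs, and the
sum is $N^+$.

Similarly, for $x\in M$, the terms which contribute to $\Psi(F_ix)$ go from
$\alpha=-\nu-\rho$ to $-\lambda-\rho$, with $\lambda,\nu$ as before.
Column $k$ of $\nu'$ ends with residue $\alpha_k+r$, and the position below it
has residue $\alpha_k+r-1$. So the deleted node has residue $i+r$, and
$\sum_{k<j}h_i(\alpha_k)$ counts the last nodes minus the next positions of
this residue in the columns to its left. By the same cancellation it equals
$-N^-$. This proves (\ref{INTER}).

By Proposition~\ref{BASIS}, a $*$-invariant element of $M^+$ is a combination
of the $A_\nu$ with bar-invariant coefficients. Multiplication by
$z=(t_1\cdots t_r)^{-n}$ is a bijection of $M$ commuting with $*$ and the
$F_i$. So a $*$-invariant element of $M$ is such a combination of the
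$z^kA_\nu$, for some $k$. By (\ref{INTER}) and (B3), it remains to see that
$\Phi(S)$ and $\Psi(z^kS)$ are bar-invariant.
Now $\Phi(S)=\ket\sigma$ and $\sigma$ is an $n$-core, so (B2) applies.
Finally $\Psi(z^kS)$ is zero or, up to sign, one of the vectors of
Lemma~\ref{STEIN}.
\end{proof}

We can now conclude. Let $\mu\in\Pi$, and take $P$ as in
Proposition~\ref{BASIS} for the partition $\widehat\mu-\sigma$.
The equality $P^*=P$ is (\ref{P3}). By Lemma~\ref{KEY} all coefficients of $P$
lie in $\Z[q]$. At $q=0$, the only non-zero interior coefficient is
$P(\widehat\mu+\rho)=1$.

If $\alpha$ is dominant but not interior, then $\alpha^{(1)}$ has two equal
coordinates, and $P(\alpha)$ vanishes at $q=0$ by (\ref{ALT}). Thus the
bar-invariant vector $\Phi(P)$ reduces to $\ket{\widehat\mu}$ at $q=0$.
It is therefore the image of $G(\widehat\mu)$, which proves (\ref{P1}).

Next put $c=(n-1)(r-1)$, and define $y\in R$ by
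\[
y(\alpha_1,\ldots,\alpha_r)=(-1)^\ell\,P(c-\alpha_r,\ldots,c-\alpha_1).
\]
Then $y_d(a,b)=(-1)^\ell P_d(c-d-b,c-d-a)$, the right side being taken in the
mirror positions, so $y\in M$. The substitution preserves $p$ and commutes
with $w_0$, so $y^*=y$. Hence
\[
\Psi(y)=(-1)^\ell\sum_{\lambda\in\Pi}
P(w_0(\widetilde\lambda+\rho))\,\ket{\lambda'}
\]
is bar-invariant. By (\ref{HAT}) and (\ref{ALT}), at $q=0$ we have
\[
(-1)^\ell P(w_0(\widetilde\lambda+\rho))=P(\widehat\lambda+\rho)
=\delta_{\lambda,\mu}.
\]
So $\Psi(y)=G(\mu')$, which proves (\ref{P2}).

Together, (\ref{P1}), (\ref{P2}) and (\ref{P3}) give
\[
d_{\lambda',\mu'}(q)=q^{p(\widetilde\lambda+\rho)}\,
d_{\widetilde\lambda,\widehat\mu}(q^{-1}).
\]
If this is not zero, then $\widetilde\lambda$ and $\widehat\mu$ have the same
$n$-core, so $\widetilde\lambda+\rho$ and $\widehat\mu+\rho$ have the same
residues up to order. By (\ref{HAT}) and (\ref{DEFp}),
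$p(\widetilde\lambda+\rho)=p(\widehat\mu+\rho)=p(\mu+\rho)=\ell-\ell_\mu$.
This completes the proof of Theorem~\ref{TH2}.


\section{Lusztig's and Soergel's formulas}
\label{SECT5}

Neither proof assumes any link between the $d_{\lambda,\mu}(q)$ and
decomposition numbers, so Leclerc's application remains available.
Ariki \cite{Ar} proved that $d_{\lambda,\nu}(1)=d_{\lambda,\nu}$ when $\nu$ is
$n$-regular. For arbitrary partitions $\lambda,\mu$ of the same size and $r$
large enough, the two theorems give
\[
d_{\lambda',\mu'}(1)=d_{\widetilde\lambda,\widehat\mu}(1)
=d_{\widetilde\lambda,\widehat\mu}=d_{\lambda',\mu'} .
\]
This passage from Hecke algebras to $v$-Schur algebras is now free of
Kazhdan--Lusztig polynomials. The identification in \cite{VV} and the duality
in \cite{LT2} are needed only to rewrite the result as Lusztig's formula for
the simple characters and Soergel's formula for the tilting characters, as is
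done in \cite{Le}, Section~5.


\begin{thebibliography}{99}\small

\bibitem{An1} {\sc H. H. Andersen}, {\it Tensor products of quantized tilting
modules}, Commun. Math. Phys. {\bf 149} (1992), 149--159.

\bibitem{An2} {\sc H. H. Andersen}, {\it The strong linkage principle for
quantum groups at roots of 1}, J. Algebra {\bf 260} (2003), 2--15.

\bibitem{AP} {\sc H. H. Andersen, J. Paradowski}, {\it Fusion categories
arising from semisimple Lie algebras}, Commun. Math. Phys. {\bf 169} (1995),
563--588.

\bibitem{Ar} {\sc S. Ariki}, {\it On the decomposition numbers of the Hecke
algebra of $G(m,1,n)$}, J. Math. Kyoto Univ. {\bf 36} (1996), 789--808.

\bibitem{Do} {\sc S. Donkin}, {\it The $q$-Schur algebra}, L.M.S. Lecture
Notes {\bf 253}, Cambridge Univ. Press, 1998.

\bibitem{DPS} {\sc J. Du, B. Parshall, L. Scott}, {\it Quantum Weyl
reciprocity and tilting modules}, Commun. Math. Phys. {\bf 195} (1998),
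321--352.

\bibitem{Erd} {\sc K. Erdmann}, {\it Decomposition numbers for symmetric
groups and composition factors of Weyl modules}, J. Algebra {\bf 180} (1996),
316--320.

\bibitem{GW} {\sc F. Goodman, H. Wenzl}, {\it Crystal bases of quantum affine
algebras and affine Kazhdan--Lusztig polynomials}, Int. Math. Res. Notices
(1999), 251--275; math/9807014.

\bibitem{Ja} {\sc J. C. Jantzen}, {\it Representations of algebraic groups},
2nd ed., Amer. Math. Soc., 2003.

\bibitem{KMS} {\sc M. Kashiwara, T. Miwa, E. Stern}, {\it Decomposition of
$q$-deformed Fock spaces}, Selecta Math. {\bf 1} (1995), 787--805.

\bibitem{LRS} {\sc M. Lanini, A. Ram, P. Sobaje}, {\it A Fock space model for
decomposition numbers for quantum groups at roots of unity}, arXiv:1612.03120.

\bibitem{LLT} {\sc A. Lascoux, B. Leclerc, J.-Y. Thibon}, {\it Hecke algebras
at roots of unity and crystal bases of quantum affine algebras}, Commun. Math.
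Phys. {\bf 181} (1996), 205--263.

\bibitem{Le} {\sc B. Leclerc}, {\it Decomposition numbers and canonical
bases}, Algebr. Represent. Theory {\bf 3} (2000), 277--287; math/9902006.

\bibitem{LT} {\sc B. Leclerc, J.-Y. Thibon}, {\it Canonical bases of
$q$-deformed Fock spaces}, Int. Math. Res. Notices (1996), 447--456.

\bibitem{LT2} {\sc B. Leclerc, J.-Y. Thibon}, {\it Littlewood--Richardson
coefficients and Kazhdan--Lusztig polynomials}, Adv. Stud. Pure Math.
{\bf 28} (2000), 155--220; math/9809122.

\bibitem{Lu1} {\sc G. Lusztig}, {\it Hecke algebras and Jantzen's generic
decomposition patterns}, Adv. Math. {\bf 37} (1980), 121--164.

\bibitem{Lu2} {\sc G. Lusztig}, {\it Modular representations and quantum
groups}, Contemp. Math. {\bf 82} (1989), 59--77.

\bibitem{RW} {\sc S. Riche, G. Williamson}, {\it A simple character formula},
arXiv:1904.08085.

\bibitem{So} {\sc W. Soergel}, {\it Kazhdan--Lusztig polynomials and a
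combinatoric for tilting modules}, Represent. Theory {\bf 1} (1997), 83--114.

\bibitem{VV} {\sc M. Varagnolo, E. Vasserot}, {\it On the decomposition
matrices of the quantized Schur algebra}, Duke Math. J. {\bf 100} (1999),
267--297.

\end{thebibliography}
\end{document}
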